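\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{remark}{Remark}

\begin{document}

\title{Factorization of Relative Entropy Rates and Singular Likelihood Asymptotics in Non-Compact Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relative entropy rate of an analytically parameterized hidden Markov model is studied near the set of true parameters. Strong mixing is replaced by a drift condition, and neither identifiability nor invertibility of the Fisher information is assumed. In this generality the rate need not be analytic. We prove that it is nevertheless a quadratic form, with differentiable coefficients, in finitely many analytic functions, and that it is comparable to the sum of their squares. This yields the \L ojasiewicz inequality, the limit law of the likelihood ratio statistic, the expansion of the marginal likelihood, and local single-limit convergence of recursive maximum likelihood estimation. The results cover untruncated non-linear state-space models and tests of any number of Markov regimes against any larger number.
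\end{abstract}

\section{Introduction}

A hidden Markov model describes a Markov chain of which only a noisy or partial record is available. Likelihood inference for such a model is governed by the relative entropy rate between the true and the candidate observation process. If the true parameter is isolated and the Fisher information is invertible, this rate is locally quadratic and the classical theory applies \cite{brr}, \cite{dmr}. Many basic problems are not of this kind. As soon as a model has one regime or one latent factor too many, the true parameters form a continuum and the Fisher information degenerates.

Analyticity is the established way around this difficulty, because it implies the \L ojasiewicz inequality. It was proved for finite-state models by Han and Marcus \cite{hm}, used by Tadi\'c \cite{t10} to obtain convergence of recursive maximum likelihood estimation to non-isolated maxima, and extended to continuous-state models by Tadi\'c and Doucet \cite{td}. The last result requires strong mixing, so non-linear state-space models are covered only after truncation to compact sets. The analysis of recursive estimation in \cite{td2} rests on the same condition and leaves its removal open. Analyticity cannot be the tool for this, since it already fails for Gaussian observation noise (Appendix 2).

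The same obstacle limits the statistical theory. For independent observations, the likelihood ratio statistic without identifiability was analyzed in \cite{dg}, \cite{ls}, and Watanabe \cite{w} obtained the expansion of the marginal likelihood for analytic log-likelihoods. For one trajectory of a general hidden Markov model, consistency is known \cite{dmov}, but the finer results at singular points concern finite state-spaces. The null law of the likelihood ratio statistic for the number of regimes, a problem going back to Hansen \cite{h}, has been found for one against two regimes \cite{qz} and for $M$ against $M+1$ regimes \cite{ks}. For overfitted models, there are rates of convergence \cite{gr}, \cite{plrh} and upper bounds on Bayes factors \cite{cfk}.

We show here that a weaker property than analyticity holds without strong mixing, and that it suffices for all these purposes. The log-likelihood ratio of one observation given the infinite past is \emph{divisible} by finitely many analytic functions, each a difference of probabilities of an event in a fixed finite window. The quotient is differentiable and has moments of all orders. Thus the singularities of the relative entropy rate at the true parameters are those of one finite-dimensional analytic map.

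Section \ref{s:main} states the results, and Sections \ref{s:ms} and \ref{s:ss} give examples. The proofs occupy Sections \ref{s:ker} -- \ref{s:cor}. Appendix 1 lists the facts from analytic geometry which we use, and Appendix 2 contains two counterexamples.

\section{Main Results}\label{s:main}

Let ${\cal X}$, ${\cal Y}$ be Borel subsets of Euclidean spaces with $\sigma$-finite measures $\mu$, $\nu$. Put ${\cal Z}={\cal X}\times{\cal Y}$ and ${\rm d}z=\mu({\rm d}x)\nu({\rm d}y)$. Let $\Theta\subseteq\mathbb R^d$ be open. For $\theta\in\Theta$, the process $Z_n=(X_n,Y_n)$ is a Markov chain with transition density $r_\theta(z,z')>0$, and only $Y_n$ is observed. The usual hidden Markov model is the case $r_\theta(z,z')=p_\theta(x'|x)q_\theta(y'|x')$.

We suppose that for each $\theta\in\Theta$ there are numbers $\delta,\rho\in(0,1)$, $C<\infty$ and measurable functions $V:{\cal Z}\to[1,\infty)$, $W:{\cal Z}^2\to[0,\infty)$, all possibly depending on $\theta$, which satisfy the following three assumptions.

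\begin{assumption}\label{a1}
For all $z,z'$, the function $\eta\mapsto\log r_\eta(z,z')$ has a holomorphic continuation to $\{\eta\in\mathbb C^d:\|\eta-\theta\|<\delta\}$, on which
$|\log r_\eta(z,z')-\log r_\theta(z,z')|\le W(z,z')$.
\end{assumption}

\begin{assumption}\label{a2}
$\int r_\theta(z,z')e^{W(z,z')}V(z')\,{\rm d}z'\le\rho V(z)+C$ for all $z$.
\end{assumption}

\begin{assumption}\label{a3}
For every $u<\infty$, $|\log r_\theta|+W$ is bounded on $\{V\le u\}^2$.
\end{assumption}

Assumption \ref{a1} concerns the parameterization of the complete-data model. Assumption \ref{a2} is the geometric drift condition, with room for a small change of the parameter. Assumption \ref{a3} asks for two-sided bounds on level sets only, whereas strong mixing asks for them on the whole space. No condition is imposed on the optimal filter.

The chain has a unique invariant law $\pi_\theta$ (Section \ref{s:ker}). Let $P_\theta$ be the law of the two-sided stationary chain and $q^n_\theta(y_{1:n})$ the density of $Y_{1:n}$. We use the version of this density which is analytic in $\theta$ (Lemma \ref{l:ker}). The observations are generated by some member of the family. We denote their law by $P$ and their densities by $q^n$, and put
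\begin{align*}
\Theta_0&=\{\theta\in\Theta:\ \{Y_n\}\text{ has law }P\text{ under }P_\theta\},\\
L_n(\theta)&=\log\frac{q^n_\theta(Y_{1:n})}{q^n(Y_{1:n})},\qquad K_n(\theta)=-EL_n(\theta),\qquad
\ell_m(\theta)=\log\frac{q_\theta(Y_0|Y_{-m:-1})}{q(Y_0|Y_{-m:-1})}.
\end{align*}
The last expression is a ratio of stationary conditional densities. The relative entropy rate is $K(\theta)=\lim_nK_n(\theta)/n$. Throughout, $Q\subset\Theta$ is a compact set which meets $\Theta_0$. We call $Q$ \emph{admissible} if it is defined by finitely many inequalities $h(\theta)\ge0$ with $h$ real-analytic on $\Theta$.

\begin{theorem}\label{t:fac}
Let Assumptions \ref{a1} -- \ref{a3} hold. Then there exist integers $m_0,J$, Borel sets $A_1,\dots,A_J\subseteq{\cal Y}^{m_0}$ and an open set $U\supseteq Q\cap\Theta_0$ with compact closure $\bar U\subset\Theta$ such that the real-analytic map
\[
\Delta(\theta)=\big(P_\theta(Y_{1:m_0}\in A_j)-P(Y_{1:m_0}\in A_j)\big)_{1\le j\le J}
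\]
has the following properties.

(i) Almost surely, $\ell_m$ and all its derivatives converge uniformly on $\bar U$. The limit satisfies
\[
\ell(\theta)=\Delta(\theta)^Ta(\theta),
\]
where $a$ is a random element of $C^2(\bar U)^J$ which depends only on $\{Y_n\}_{n\le0}$ and whose norm has moments of all orders.

(ii) On $\bar U$, the rate $K=-E\ell$ exists, is infinitely differentiable, and equals $\Delta^TG\Delta$ for a matrix function $G$ of class $C^2$.

(iii) There are $c,C\in(0,\infty)$ such that
\[
c\|\Delta(\theta)\|^2\le K_n(\theta)/n\le C\|\Delta(\theta)\|^2
\]
for all $\theta\in\bar U$ and $n\ge m_0$. The same bounds hold for $K(\theta)$.
\end{theorem}

\begin{theorem}\label{t:loj}
Let Assumptions \ref{a1} -- \ref{a3} hold. Then there exist $\omega\in[1/2,1)$ and $c,\kappa>0$ such that, in a neighborhood of $Q\cap\Theta_0$,
\[
\|\nabla K(\theta)\|\ge cK(\theta)^\omega,\qquad K(\theta)\ge c\,{\rm dist}(\theta,\Theta_0)^\kappa .
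\]
\end{theorem}

Let ${\cal S}(Q)$ be the set of all $L^2(P)$-limits of $\ell(\theta_i)/\|\ell(\theta_i)\|_2$ along sequences $\theta_i\in Q\setminus\Theta_0$ which approach $Q\cap\Theta_0$. Let $\mathbb G$ be a centered Gaussian process indexed by $L^2(P)$ with covariance $E(ss')$. Suprema of $\mathbb G$ refer to separable versions, and an empty supremum is zero.

\begin{theorem}\label{t:lr}
Let Assumptions \ref{a1} -- \ref{a3} hold and let $Q$ be admissible. Then
\[
2\max_{\theta\in Q}L_n(\theta)\Longrightarrow\sup_{s\in{\cal S}(Q)}\big(\max\{\mathbb G(s),0\}\big)^2<\infty .
\]
The convergence holds jointly, with the same $\mathbb G$, for finitely many admissible sets. Any measurable maximizer $\hat\theta_n$ lies in $U$ with probability tending to one and satisfies $K(\hat\theta_n)=O_P(1/n)$ and ${\rm dist}(\hat\theta_n,\Theta_0)=O_P(n^{-1/\kappa})$.
\end{theorem}

\begin{theorem}\label{t:bayes}
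Let Assumptions \ref{a1} -- \ref{a3} hold. Suppose that $Q$ is admissible and is the closure of its interior, and that $\Theta_0$ has empty interior. Let $\varphi$ be a prior density on $Q$ which is bounded above and away from zero. Then
\[
\log\int_Qe^{L_n(\theta)}\varphi(\theta)\,{\rm d}\theta=-\lambda\log n+(\mathfrak m-1)\log\log n+O_P(1).
\]
The rational number $\lambda>0$ and the integer $\mathfrak m\in\{1,\dots,d\}$ are determined by
$\int_Qe^{-t\|\Delta\|^2}{\rm d}\theta\asymp t^{-\lambda}(\log t)^{\mathfrak m-1}$ as $t\to\infty$.
\end{theorem}

To define the recursive estimator, let $q^n_{\theta_{0:n-1}}$ be the density of $Y_{1:n}$ when $Z_0\sim\pi_{\theta_0}$ and the step from $Z_t$ to $Z_{t+1}$ has density $r_{\theta_t}$. Starting from a deterministic $\theta_0$, put
\begin{align}\label{rml}
\theta_n=\theta_{n-1}+\alpha_nH_n,\qquad
H_n=\nabla_\eta\log\frac{q^n_{\theta_{0:n-1}+\eta}(Y_{1:n})}{q^{n-1}_{\theta_{0:n-2}+\eta}(Y_{1:n-1})}\bigg|_{\eta=0},
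\end{align}
where $\eta$ is added to every parameter. This is the usual algorithm, in which the optimal filter and its derivative are updated with the current estimate.

\begin{theorem}\label{t:rml}
Let Assumptions \ref{a1} -- \ref{a3} hold, let $\theta_*\in\Theta_0$, and let $\alpha_n=(n+n_0)^{-\gamma}$ with $\gamma\in(3/4,1)$. There is $b>0$ such that the following event has probability tending to one as $\theta_0\to\theta_*$ and $n_0\to\infty$: the recursion (\ref{rml}) is well-defined for all $n$, and $\|\theta_n-\theta_\infty\|=O(n^{-b})$ for some random $\theta_\infty\in\Theta_0$.
\end{theorem}

The theorems are proved in Section \ref{s:proof}. The limits in Theorems \ref{t:lr} and \ref{t:bayes} have the forms known for independent data \cite{dg}, \cite{ls}, \cite{w}. Replacing a relative entropy by an ideal of analytic functions is also a familiar device in that setting \cite{w}, \cite{lin}. The new step is the division of the non-analytic, infinite-memory function $\ell$ by such an ideal. By Theorem \ref{t:fac}(iii), $\lambda$ and $\mathfrak m$ can be computed from the relative entropy of a single block of $m_0$ observations.

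\begin{remark}
Unlike \cite{td}, we assume that the model is correctly specified and describe $K$ only near $\Theta_0$. Some restriction of this kind is necessary. Appendix 2 gives a model satisfying Assumptions \ref{a1} -- \ref{a3} whose log-likelihood rate, for misspecified data, violates the \L ojasiewicz inequality. Theorem \ref{t:rml} concerns the exact filter, and the particle approximations of \cite{td2} are not treated.
\end{remark}

\section{Example: Markov Switching Models}\label{s:ms}

Let $\{X_n\}$ be a Markov chain on $\{1,\dots,M\}$ with positive transition probabilities, and let
\[
Y_n=m_{X_n}+b_{X_n}Y_{n-1}+\sigma_{X_n}\varepsilon_n ,
\]
where the $\varepsilon_n$ are independent standard Gaussian variables, $|b_x|<1$ and $\sigma_x>0$. Fix $\epsilon>0$. Let $Q_M$ consist of the parameters whose transition probabilities are at least $\epsilon$ and for which $|m_x|\le1/\epsilon$, $|b_x|\le1-\epsilon$ and $\epsilon\le\sigma_x\le1/\epsilon$. Any of $m,b,\sigma$ may also be fixed, or required to be common to all regimes.

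\begin{corollary}\label{c:ms}
Let $M_0<M$ be arbitrary, and suppose that $P$ is represented in both $Q_{M_0}$ and $Q_M$. Then the likelihood ratio statistic $2\max_{Q_M}L_n-2\max_{Q_{M_0}}L_n$ converges in law to the difference of the two suprema given by Theorem \ref{t:lr}.
\end{corollary}

To our knowledge, convergence was not known for general $M_0$ and $M$. No linear independence of derivatives of the observation densities is needed. This matters because such independence fails for Gaussian densities with unknown mean and variance. The limit is less explicit than those found in the special cases of \cite{qz}, \cite{ks}. With unrestricted transition probabilities, the statistic can diverge \cite{gk}.

\section{Example: Non-Linear State-Space Models}\label{s:ss}

Consider, on ${\cal X}=\mathbb R^{d_x}$ and ${\cal Y}=\mathbb R^{d_y}$, the model
\begin{align}\label{ssm}
X_{n+1}=A_\theta(X_n)+B_\theta(X_n)\varepsilon_{n+1},\qquad Y_n=C_\theta(X_n)+D_\theta(X_n)\varepsilon'_n,
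\end{align}
with independent standard Gaussian noises and measurable coefficients.

\begin{assumption}\label{b1}
Each $\theta$ has a complex neighborhood, independent of $x$, to which the four coefficients extend holomorphically. On it, $B_\eta^{\pm1}(x)$ and $D_\eta^{\pm1}(x)$ are uniformly bounded and $\|A_\eta(x)\|+\|C_\eta(x)\|\le C(1+\|x\|)$. Moreover, $\limsup_{\|x\|\to\infty}\|A_\theta(x)\|/\|x\|<1$.
\end{assumption}

\begin{corollary}\label{c:ss}
Under Assumption \ref{b1}, the model (\ref{ssm}) satisfies Assumptions \ref{a1} -- \ref{a3}. Hence Theorems \ref{t:fac} -- \ref{t:rml} apply to it without truncation.
\end{corollary}

The limits can sometimes be computed. The stochastic volatility model with $k\ge2$ factors is
\[
X^i_{n+1}=b_iX^i_n+\big(\sigma p_i(1-b_i^2)\big)^{1/2}\varepsilon^i_{n+1},\qquad
Y_n=\exp\Big(\frac{h+X_n^1+\dots+X_n^k}{2}\Big)\varepsilon'_n ,
\]
where $\sum_ip_i=1$. For $0<\epsilon<1/k$, let $Q$ be given by $|h|\le1/\epsilon$, $\epsilon\le\sigma\le1/\epsilon$, $|b_i|\le1-\epsilon$ and $p_i\ge\epsilon$. The subset $Q'=Q\cap\{b_1=\dots=b_k\}$ represents the one-factor model.

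\begin{corollary}\label{c:sv}
Suppose that $P$ is a one-factor model whose parameters $h_*,\sigma_*,b_*$ satisfy the above constraints strictly. Then $2\max_QL_n-2\max_{Q'}L_n$ converges in law to the mixture $\frac12\chi^2_0+\frac12\chi^2_1$. Theorem \ref{t:bayes} holds with $\lambda=(k+5)/4$ and $\mathfrak m=1$.
\end{corollary}

The three corollaries are proved in Section \ref{s:cor}.

\section{Results Related to Transition Kernels}\label{s:ker}

From now on, Assumptions \ref{a1} -- \ref{a3} are in force, and $c,C$ are positive constants whose values may change. In this section we fix $\theta_*\in\Theta$ together with its $\delta,V,W$. We write $E_{\theta,z}$ for the expectation when $Z_0=z$, and $S_n=\sum_{t=1}^nW(Z_{t-1},Z_t)$. The Schwarz lemma gives
\begin{align}\label{schwarz}
|\log r_\eta-\log r_{\theta_*}|\le W\|\eta-\theta_*\|/\delta .
\end{align}
The chain is irreducible and aperiodic since $r_{\theta_*}>0$, and the level sets of $V$ are small by Assumption \ref{a3}. By Assumption \ref{a2} and \cite[Theorem 16.0.1]{mt}, it is therefore $V$-uniformly ergodic. That is, the powers of its kernel converge geometrically to the projection onto $\pi_{\theta_*}$, as operators on the space ${\cal M}_V$ of complex measures with norm $|\zeta|(V)$.

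\begin{lemma}\label{l:ker}
(i) There is $C_1\ge1$ such that $E_{\theta_*,z}e^{S_n}\le C_1^nV(z)$ for all $n,z$.

(ii) On a complex polydisc centered at $\theta_*$ and independent of $n$, the law $\pi_\eta$ has a bounded holomorphic continuation with values in ${\cal M}_V$, and $q^n_{\eta_{0:n-1}}$ has a holomorphic continuation with values in $L^1(\nu^n)$. The latter has a version which is holomorphic for almost every $y_{1:n}$ and whose supremum over each compact subset is integrable.

(iii) Let $g:{\cal Z}^m\to[0,1]$ be measurable and $T_n=\sum_{i=0}^{n-1}g(Z_{im+1:(i+1)m})$. For real $(\theta,t)$ near $(\theta_*,0)$ and all $n,z$,
\[
E_{\theta,z}e^{tT_n}\le CV(z)\exp\big(n(tE_\theta g+Ct^2)\big).
\]
In particular, for each $\epsilon>0$, $P_{\theta_*,z}(|T_n/n-E_{\theta_*}g|\ge\epsilon)\le CV(z)e^{-cn}$.
\end{lemma}

\begin{proof}
Part (i) follows by iterating Assumption \ref{a2}, since $V\ge1$.

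We have $|r_\eta|\le r_{\theta_*}e^W$. By Cauchy's inequalities and Assumption \ref{a2}, the Taylor series of $r_\eta$ converges in the operator norm on ${\cal M}_V$. At $\theta_*$, the eigenvalue $1$ is simple and the rest of the spectrum lies in a smaller disc. The corresponding Riesz projection is thus holomorphic near $\theta_*$ \cite[Chapter VII]{kato}, which gives $\pi_\eta$. The same domination and (i) show that
\[
\int\pi_{\eta_0}({\rm d}z_0)\prod_{t=1}^nr_{\eta_{t-1}}(z_{t-1},z_t)\,\mu({\rm d}x_1)\cdots\mu({\rm d}x_n)
\]
is holomorphic in $L^1(\nu^n)$. Its Taylor series is absolutely summable in $L^1(\nu^n)$ on smaller polydiscs. Summing it pointwise gives the version in (ii).

For (iii), apply the same perturbation argument to the $m$-step kernel weighted by $e^{tg}$. Its leading eigenvalue $\Lambda(\eta,t)$ is holomorphic near $(\theta_*,0)$, and its $n$th power has norm at most $C|\Lambda|^n$. For real $\theta$ we have $\Lambda(\theta,0)=1$ and $\partial_t\Lambda(\theta,0)=E_\theta g$. This proves the first bound, and Markov's inequality gives the second.
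\end{proof}

The next lemma follows the idea of exponential separation in \cite{dmov}.

\begin{lemma}\label{l:far}
If $F\subset\Theta\setminus\Theta_0$ is compact, there is $c>0$ such that $P(\sup_FL_n\le-cn)\to1$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat a neighborhood of one point $\theta_*\notin\Theta_0$. Some block event $A$ has different probabilities under $P$ and $P_{\theta_*}$. Let ${\cal E}_n\subseteq{\cal Y}^n$ be the set on which the frequency of $A$ over disjoint blocks is closer to $P(A)$ than to $P_{\theta_*}(A)$. By Lemma \ref{l:ker}(iii), $P({\cal E}_n)\to1$ and $P_{\theta_*,z}({\cal E}_n)\le CV(z)e^{-cn}$.

Let $\eta$ be complex with $\|\eta-\theta_*\|\le\tau\delta$, where $\tau\le1/2$ is small. By (\ref{schwarz}), Lemma \ref{l:ker}(i) and the Cauchy--Schwarz inequality,
\[
\int_{{\cal E}_n}|q^n_\eta|\,{\rm d}\nu^n\le\int|\pi_\eta|({\rm d}z)E_{\theta_*,z}\big(e^{\tau S_n}1_{{\cal E}_n}\big)\le CC_1^{\tau n}e^{-cn/2}.
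\]
This decays exponentially if $\tau$ is small enough. By Cauchy's formula, so does $E(1_{{\cal E}_n}\sup e^{L_n})$, where the supremum is over a smaller ball. Markov's inequality completes the proof.
\end{proof}

\section{Results Related to Optimal Filter}\label{s:filter}

We begin with a deterministic inequality. It is a pathwise form of the doubling of variables used in \cite{kv}, \cite{dfmp}.

\begin{lemma}\label{l:swap}
Let $M$, $M'$ be probability measures on paths $z_{0:N}$ of the form
$\zeta({\rm d}z_0)\prod_{t=1}^Nk_t(z_{t-1},z_t)\mu_t({\rm d}z_t)$,
with the same positive $k_t$ and the same $\sigma$-finite $\mu_t$, but possibly different $\zeta$. Put
\[
\rho_t=\min\Big\{1,\frac{k_t(z_{t-1},z'_t)k_t(z'_{t-1},z_t)}{k_t(z_{t-1},z_t)k_t(z'_{t-1},z'_t)}\Big\}.
\]
If $g(z_N)\ge0$ is integrable under both measures, then
\[
|M(g)-M'(g)|\le\iint\big(g(z_N)+g(z'_N)\big)\prod_{t=1}^N(1-\rho_t)\,M({\rm d}z)M'({\rm d}z').
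\]
\end{lemma}

\begin{proof}
Integrate $g(z_N)-g(z'_N)$ against $M\times M'$ and insert
$1=\prod_t(1-\rho_t)+\sum_t\rho_t\prod_{i<t}(1-\rho_i)$.
The measure $\rho_t\prod_{i<t}(1-\rho_i)\,{\rm d}M\,{\rm d}M'$ is invariant under the exchange of $z_{t:N}$ and $z'_{t:N}$, while the integrand changes sign. Hence each term of the sum contributes zero.
\end{proof}

Now fix $\theta_*\in\Theta_0$ and work under $P_{\theta_*}$, using regular conditional distributions. Let $B$ and $2B$ be the closed real balls centered at $\theta_*$ with radii $\tau\delta$ and $2\tau\delta$. The number $\tau\le1/16$ is chosen below, small enough that $2B$ lies in $\Theta$ and in the polydisc of Lemma \ref{l:ker}. Put
\[
\xi_t(\theta)=\log(r_\theta/r_{\theta_*})(Z_{t-1},Z_t),\qquad
{\cal G}_m=\sigma(Y_{-m:-1}),\qquad{\cal G}_m^+=\sigma(Y_{-m:0}),
\]
where $0\le m\le\infty$. For a sequence $\boldsymbol\vartheta=(\vartheta_t)_{t\le0}$ in $2B$ and $N\ge1$, define
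\begin{align}\label{fmn}
f_{m,N}(\boldsymbol\vartheta)=\log E\Big(e^{\sum_{t=-N}^0\xi_t(\vartheta_t)}\Big|{\cal G}_m^+\Big)-\log E\Big(e^{\sum_{t=-N}^{-1}\xi_t(\vartheta_t)}\Big|{\cal G}_m\Big).
\end{align}
This is the change in the logarithm of the predictive density of $Y_0$ when the last $N+1$ transitions are given the parameters $\vartheta_t$. We write $D^s$ for the $s$th differential in $\boldsymbol\vartheta$, sequences being given the supremum norm. For a random function $f$, let
\[
[f]_{s,p}=\Big\|\sup_{\boldsymbol\vartheta\text{ in }B}\ \max_{|\alpha|\le s}\big|\partial_\eta^\alpha f(\boldsymbol\vartheta+\eta)|_{\eta=0}\big|\Big\|_p .
\]

\begin{lemma}\label{l:forget}
If $\tau$ is small enough, the following holds for all $s\ge0$ and $p\ge1$, with constants independent of $m,m',N$.

(i) $\big\|\sup_{\boldsymbol\vartheta\text{ in }2B}\|D^sf_{m,N}\|\big\|_p\le CN^{s+1}$.

(ii) $[f_{m,N+1}-f_{m,N}]_{s,p}\le Ce^{-cN}$. If $m,m'\ge N$, then also $[f_{m,N}-f_{m',N}]_{s,p}\le Ce^{-cN}$.

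(iii) The limit $f_m=\lim_Nf_{m,N}$ satisfies $\|\sup_{\boldsymbol\vartheta\text{ in }B}e^{f_m}\|_2\le C$ and $E(e^{f_m}|{\cal G}_m)=1$.
\end{lemma}

\begin{proof}
(i) Let $S=\sum_{t=-N-1}^0W(Z_{t-1},Z_t)$, so that $Ee^S\le CC_1^N$. Each term in (\ref{fmn}), for $N$ or for $N+1$, has the form $\log E(e^\Xi|{\cal G})$. Here $|\Xi|\le2\tau S$ by (\ref{schwarz}), and $\|D^s\Xi\|\le CS$ by Cauchy's inequalities. Put $R=1+\log E(e^S|{\cal G})$. Markov's inequality gives $\|R\|_p\le CN$, and Jensen's inequality gives $|\log E(e^\Xi|{\cal G})|\le R$.

Let $M$ be the conditional law given ${\cal G}$, tilted by $e^\Xi$ and normalized. By Jensen's inequality, its density with respect to the untilted conditional law is at most
\begin{align}\label{psi}
\Psi=e^{2\tau S}E(e^{2\tau S}|{\cal G}),\qquad\text{and}\qquad\|\Psi\|_4\le(Ee^{16\tau S})^{1/4}\le CC_1^{4\tau N}.
\end{align}
In particular $M(e^{S/2})\le e^{2R}$, whence $M((1+S)^s)\le CR^s$. For $s\ge1$, the differential $D^s\log E(e^\Xi|{\cal G})$ is a finite sum of products of $M$-moments of differentials of $\Xi$, each product having total degree at most $s$. It is therefore bounded by $CR^s$, and (i) follows.

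(ii) Let $f,f'$ be either of the two pairs. We first prove that, for some $c_0>0$ independent of $\tau$ and for all small $\tau$,
\begin{align}\label{small}
E\sup_{\boldsymbol\vartheta\text{ in }2B}\min\{1,|f-f'|\}\le Ce^{-c_0N}.
\end{align}
Let $M$, $M'$ be the tilted laws associated with the second term of (\ref{fmn}) for $f$, $f'$. Let $M^+$, $M'^+$ be those associated with the first term. By the Markov property and Bayes' formula, the laws of $Z_{-N:-1}$ under $M$ and $M'$ have the form required in Lemma \ref{l:swap}. The kernels are $k_t=r_{\vartheta_t}$. The reference measure is $\mu\times\delta_{Y_t}$ at observed times and $\mu\times\nu$ at the others, and the observed times in this window are the same for $f$ and $f'$.

Take $g(z)=\int r_{\vartheta_0}(z,(x,Y_0))\mu({\rm d}x)$, evaluated at $Z_{-1}$. Then $f$ equals $\log M(g)$ minus its value at $\boldsymbol\vartheta\equiv\theta_*$, and similarly for $f'$. On the window, $M^+=gM/M(g)$ and $M'^+=gM'/M'(g)$. Since $\min\{1,|\log(u/v)|\}\le3|u-v|/(u+v)$, Lemma \ref{l:swap} yields
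\begin{align}\label{two}
\min\Big\{1,\Big|\log\frac{M(g)}{M'(g)}\Big|\Big\}\le3\big(M^+\times M'+M\times M'^+\big)\Big(\prod_t(1-\rho_t)\Big).
\end{align}

Consider either product measure in (\ref{two}). Given all the observations, draw two independent paths from the two \emph{untilted} conditional laws. Each path, taken alone, has law $P_{\theta_*}$. Choose $u$ with $\pi_{\theta_*}(V>u)\le1/10$. By Lemma \ref{l:ker}(iii), outside an event of probability $Ce^{-cN}$, each path has $V>u$ at no more than $N/8$ times of the window. In that case at least $N/2-1$ transitions have all four endpoints in $\{V\le u\}$.

At such transitions, Assumption \ref{a3} bounds $\rho_t$ below by a positive constant independent of $\boldsymbol\vartheta$ and $\tau$. Hence $\prod_t(1-\rho_t)\le\Pi$ for a variable $\Pi\in[0,1]$ which does not depend on $\boldsymbol\vartheta$ or $\tau$ and satisfies $E\Pi\le Ce^{-4c_0N}$. Restore the tilts by (\ref{psi}). H\"older's inequality then bounds the expected supremum of (\ref{two}) by $CC_1^{8\tau N}e^{-2c_0N}$. This proves (\ref{small}) for small $\tau$.

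Since $|v|\le(1+|v|)\min\{1,|v|\}$, part (i) and (\ref{small}) show that $\sup|f-f'|$ is exponentially small in every $L^p$. For $\boldsymbol\vartheta$ in $B$, apply the interpolation inequality $\|h\|_{C^s}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{2s}}^{1/2}$ to $h(\eta)=(f-f')(\boldsymbol\vartheta+\eta)$ on the ball $\|\eta\|\le\tau\delta$. Together with (i), this gives (ii).

(iii) As in (\ref{psi}), $\|\sup e^{f_{m,N}}\|_4\le CC_1^{4\tau N}$. From $|e^u-e^v|\le(e^u+e^v)\min\{1,|u-v|\}$ and (\ref{small}) we get
\[
\big\|\sup|e^{f_{m,N+1}}-e^{f_{m,N}}|\big\|_2\le CC_1^{4\tau N}e^{-c_0N/4},
\]
which is summable for small $\tau$. Finally, $E(e^{\xi_0}|Z_t,\,t<0)=1$ implies $E(e^{f_{m,N}}|{\cal G}_m)=1$, and this identity passes to the $L^2$-limit.
\end{proof}

Lemma \ref{l:forget} implies that, for $N\le m\le\infty$,
\begin{align}\label{conv}
[f_m-f_{N,N}]_{s,p}\le Ce^{-cN},\qquad\text{and}\qquad\sup_m[f_m]_{s,p}<\infty .
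\end{align}
Suppose that $m$ is finite and $\vartheta_t=\theta$ for $t\le-m$. The chain with kernel $r_\theta$, started from $\pi_{\theta_*}$, converges to $\pi_\theta$ in total variation. Hence the two conditional expectations in (\ref{fmn}) converge in $L^1$ to the likelihood ratios of $Y_{-m:0}$ and $Y_{-m:-1}$ for the chain with $Z_{-m-1}\sim\pi_\theta$. By continuity, the resulting identity for $f_m$ holds for all parameters outside one null set.

In particular, $f_m=\ell_m(\theta)$ on constant sequences. Likewise, as long as the iterates stay in $B$, $H_n$ in (\ref{rml}) is a time shift of $\nabla_\eta f_{n-1}(\boldsymbol\vartheta+\eta)|_{\eta=0}$ with $\boldsymbol\vartheta=(\dots,\theta_0,\theta_0,\theta_1,\dots,\theta_{n-1})$.

\section{Results Related to Division by Analytic Functions}\label{s:div}

For a Borel set $A\subseteq{\cal Y}^n$, let $\Delta_A(\theta)=P_\theta(Y_{1:n}\in A)-P(Y_{1:n}\in A)$. Choose an open set $U_1\supset Q$ with compact closure in $\Theta$. By Lemma \ref{l:ker}(ii), all the functions $\Delta_A$, for all $n$, are holomorphic on one complex neighborhood of $\bar U_1$. By fact (F1) of Appendix 1, finitely many of them, $\Delta_{A_1},\dots,\Delta_{A_J}$, generate the germs of all the others at every point of $\bar U_1$. We may take $A_1,\dots,A_J$ in the same space ${\cal Y}^{m_0}$. This defines $\Delta$, and its zero set in $U_1$ is $U_1\cap\Theta_0$.

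Cover $Q\cap\Theta_0$ by finitely many open balls in $U_1$, centered in $\Theta_0$, on which Lemma \ref{l:forget} holds and Lemma \ref{l:ker}(iii) holds for $g=1_{A_1},\dots,1_{A_J}$. Let $U_2$ be their union. Choose an open set $U\supseteq Q\cap\Theta_0$ with $\bar U\subset U_2$. By (\ref{conv}), $\ell_m$ converges almost surely in the Fr\'echet space $C^\infty(U_2)$ to a limit $\ell$. For each continuous seminorm $|\cdot|$ on this space and each $p$,
\begin{align}\label{semi}
\big\||\ell_m-\ell|\big\|_p\le Ce^{-cm},\qquad\big\||\ell|\big\|_p<\infty .
\end{align}

Let ${\cal I}$ be the ideal generated in $C^\infty(U_2)$ by the components of $\Delta$. It is closed by Malgrange's theorem (F2). A partition of unity shows that it contains every $\Delta_A$. Let $\mathbb H$ be the Sobolev space $H^{d+2}(\mathbb R^d)^J$, a separable Hilbert space which embeds continuously in $C^2(\bar U)^J$.

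\begin{lemma}\label{l:member}
Almost surely, $\ell$ and all the $\ell_m$ belong to ${\cal I}$.
\end{lemma}

\begin{proof}
The space $C^\infty(U_2)$ is separable and metrizable. By the Hahn--Banach and Lindel\"of theorems, ${\cal I}$ is therefore the common kernel of countably many continuous linear functionals $\Lambda_i$. By Lemma \ref{l:ker}(ii) and Cauchy's inequalities, every continuous seminorm of $\theta\mapsto q^n_\theta(y)$ is integrable in $y$. Thus, for every Borel set $A$,
\[
\int_A\Lambda_i\big(q^n_\cdot(y)-q^n(y)\big)\,\nu^n({\rm d}y)=\Lambda_i(\Delta_A)=0 .
\]
So the integrand vanishes almost everywhere, and $e^{L_n}-1\in{\cal I}$ almost surely.

The function $L_n$ is smooth on $U_2$, being a sum of time shifts of $\ell_0,\dots,\ell_{n-1}$. Since $v/(e^v-1)$ is smooth on $\mathbb R$, we obtain $L_n\in{\cal I}$. Now $\ell_m$ is a time shift of $L_{m+1}-L_m$, and ${\cal I}$ is closed.
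\end{proof}

\begin{lemma}\label{l:div}
There are a linear map ${\cal D}:{\cal I}\to\mathbb H$ and a continuous seminorm $|\cdot|$ on $C^\infty(U_2)$ such that, for all $f\in{\cal I}$,
\[
f=\Delta^T{\cal D}f\ \text{ on }\bar U,\qquad\|{\cal D}f\|_{\mathbb H}\le|f| .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(U_2)$ equal to one on $\bar U$. The map $b\mapsto\Delta^Tb$ is a continuous surjection from $C^\infty(U_2)^J$ onto ${\cal I}$. Since ${\cal I}$ is closed, both are Fr\'echet spaces, so the map is open. Hence there is a continuous seminorm such that each $f\in{\cal I}$ with $|f|\le1$ equals $\Delta^Tb$ for some $b$ with $\|\chi b\|_{\mathbb H}\le1$.

Let ${\cal D}f$ be the element of least norm in the non-empty closed affine subspace $\{b\in\mathbb H:\Delta^Tb=f\text{ on }\bar U\}$. It is the unique element of this subspace orthogonal to the solutions of $\Delta^Tb=0$, so ${\cal D}$ is linear. The norm bound follows by homogeneity.
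\end{proof}

\section{Proof of Main Results}\label{s:proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:fac}]
Put $a_m={\cal D}\ell_m$ and $a={\cal D}\ell$. By (\ref{semi}) and Lemmas \ref{l:member}, \ref{l:div}, $\|a\|_{\mathbb H}$ has all moments and
\begin{align}\label{am}
\big\|\|a_m-a\|_{\mathbb H}\big\|_p\le Ce^{-cm}.
\end{align}
This proves (i).

Stationarity gives $K_n=-\sum_{m<n}E\ell_m$. By (\ref{semi}), $K=-E\ell$ exists and is smooth. Let $\psi(v)=\int_0^1(1-u)e^{uv}{\rm d}u$, so that $e^v-1-v=v^2\psi(v)$. The function $\psi$ and all its derivatives are bounded by $1+e^v$. By Lemma \ref{l:forget}(iii), $Ee^{\ell_m}=Ee^\ell=1$. Therefore
\[
-E\ell_m=\Delta^TG_m\Delta,\qquad K=\Delta^TG\Delta,
\]
where
\[
G_m=E\big(a_ma_m^T\psi(\ell_m)\big),\qquad G=E\big(aa^T\psi(\ell)\big).
\]
The $L^2$-bound in Lemma \ref{l:forget}(iii), together with (\ref{semi}) and (\ref{am}), shows that $G$ is of class $C^2$ and that $G_m\to G$ uniformly on $\bar U$. This proves (ii) and the upper bounds in (iii).

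For the lower bounds, take $g=1_{A_j}$ in Lemma \ref{l:ker}(iii). The variational inequality for relative entropy gives, for small $|t|$,
\[
K_{nm_0}(\theta)\ge tET_n-\log E_\theta e^{tT_n}\ge n\big(-t\Delta_{A_j}(\theta)-Ct^2\big)-C .
\]
Enlarge $C$ if necessary, take $t=-\Delta_{A_j}(\theta)/(2C)$, and let $n\to\infty$. We obtain $K\ge c\|\Delta\|^2$. Since $G_m\to G$ and each $G_m$ is positive semidefinite, $K_n\ge cn\|\Delta\|^2$ follows for all large $n$. For the finitely many remaining $n\ge m_0$, it is a consequence of Pinsker's inequality.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:loj}]
The second inequality follows from Theorem \ref{t:fac}(iii) and (F4). By compactness, it suffices to prove the first one near one point of $Q\cap\Theta_0$. We may assume that $\Delta$ does not vanish identically there.

Apply (F3) to $\|\Delta\|^2$ and consider one of the resulting maps $g$, for which $\|\Delta\circ g\|^2$ is $u^{2k}$ times a positive function. Each component of $\Delta\circ g$ is analytic and is $O(|u^k|)$, so it is divisible by $u^k$. By Theorem \ref{t:fac}(ii) and (iii),
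\[
K(g(u))=u^{2k}b(u),
\]
where $b$ is of class $C^2$ and bounded away from zero on the cube.

Suppose that $K(g(u))$ is positive and small. Then $k\ne0$. Among the indices with $k_j>0$, choose one for which $|u_j|$ is least. Then $|u_j|\le CK^{1/(2|k|)}$, where $|k|=\sum_ik_i$. Consequently,
\[
C\|\nabla K\|\ge|\partial_j(K\circ g)|=K\Big|\frac{2k_j}{u_j}+\frac{\partial_jb}{b}\Big|\ge\frac K{|u_j|}\ge cK^{1-1/(2|k|)} .
\]
Take for $\omega$ the largest of these finitely many exponents.
\end{proof}

The next two proofs rely on the following expansion.

\begin{lemma}\label{l:exp}
On $\bar U$,
\begin{align}\label{exp}
L_n=\sqrt n\,\Delta^T\zeta_n-n\,\Delta^T\hat G_n\Delta .
\end{align}
Here $\hat G_n\to G$ uniformly almost surely, and $\zeta_n$ converges in law in $\mathbb H$ to a centered Gaussian element $\zeta$ with the covariance of $\bar a=a-E(a|{\cal G}_\infty)$.
\end{lemma}

\begin{proof}
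Let $\tilde G=E(aa^T\psi(\ell)|{\cal G}_\infty)$, the conditional expectation being taken in the space of continuous matrix functions on $\bar U$. Since $E(e^\ell|{\cal G}_\infty)=1$,
\begin{align}\label{cond}
\Delta^TE(a|{\cal G}_\infty)=E(\ell|{\cal G}_\infty)=-\Delta^T\tilde G\Delta .
\end{align}
If $\mathsf T$ denotes the time shift, then $L_n=\Delta^T\sum_{t=1}^na_{t-1}\circ\mathsf T^t$. Hence (\ref{exp}) holds with
\[
\zeta_n=n^{-1/2}\sum_{t=1}^n(\bar a+a_{t-1}-a)\circ\mathsf T^t,\qquad\hat G_n=n^{-1}\sum_{t=1}^n\tilde G\circ\mathsf T^t .
\]
The ergodic theorem in a separable Banach space gives $\hat G_n\to G$. By (\ref{am}), the terms $a_{t-1}-a$ contribute $O_P(n^{-1/2})$ to $\zeta_n$.

The variables $\bar a\circ\mathsf T^t$ are stationary, ergodic, square-integrable martingale differences in $\mathbb H$. The martingale central limit theorem applies to each finite-dimensional projection. By orthogonality, the complementary projection of their normalized sum has the same second moment as that of $\bar a$, which can be made arbitrarily small. This proves the convergence in $\mathbb H$.
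\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:lr}]
As $L_n=0$ on $\Theta_0$, Lemma \ref{l:far} allows us to replace $Q$ by $Q\cap\bar U$. With probability tending to one, $\Delta^T\hat G_n\Delta\ge c\|\Delta\|^2$ on $\bar U$. Then $L_n(\hat\theta_n)\ge0$ and (\ref{exp}) give
\begin{align}\label{tight}
\sqrt n\|\Delta(\hat\theta_n)\|\le C\sup_{\bar U}\|\zeta_n\|=O_P(1).
\end{align}
The assertions about $\hat\theta_n$ now follow from Theorems \ref{t:fac} and \ref{t:loj}.

Let ${\cal C}$ be the compact set of limits $(\theta,v)$ of $(\theta_i,\Delta(\theta_i)/\|\Delta(\theta_i)\|)$, where $\theta_i\in Q\setminus\Theta_0$ and $\Delta(\theta_i)\to0$. By Skorokhod's representation, we may suppose that $(\zeta_n,\hat G_n)\to(\zeta,G)$ uniformly on $\bar U$ almost surely. We claim that
\begin{align}\label{lim}
\max_{Q\cap\bar U}L_n\to\sup_{(\theta,v)\in{\cal C},\,t\ge0}\big(t\,v^T\zeta(\theta)-t^2v^TG(\theta)v\big).
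\end{align}
The upper bound follows from (\ref{exp}) and (\ref{tight}) by passing to convergent subsequences. For the lower bound, fix $(\theta,v)\in{\cal C}$ and $t>0$. The point $(\theta,v,0)$ lies in the closure of the semianalytic set
\[
\{(\theta',v',u):\ \theta'\in Q,\ \|v'\|=1,\ u>0,\ \Delta(\theta')=uv'\}.
\]
By (F5), it is the endpoint of a continuous path in this set. For large $n$, take the first point of the path, counted from this endpoint, at which $u=t/\sqrt n$. These points converge to $(\theta,v,0)$, and inserting them in (\ref{exp}) gives the lower bound.

It remains to identify (\ref{lim}). For $(\theta,v)\in{\cal C}$ and a corresponding sequence $\theta_i$,
\[
\ell(\theta_i)/\|\Delta(\theta_i)\|\to s:=v^Ta(\theta)\quad\text{in }L^2 .
\]
By (\ref{cond}), $E(s|{\cal G}_\infty)=0$, so $s=v^T\bar a(\theta)$. Thus $v^T\zeta(\theta)$ is a continuous version of $\mathbb G(s)$ on ${\cal C}$. Since $\ell(\theta)=0$ and $\psi(0)=1/2$, we have $\|s\|_2^2=2v^TG(\theta)v$. This is bounded away from zero by Theorem \ref{t:fac}(iii).

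It follows that the variables $s/\|s\|_2$ make up exactly ${\cal S}(Q)$. Maximizing over $t$ in (\ref{lim}) gives the stated limit, which is finite because ${\cal C}$ is compact. For several admissible sets, apply Theorem \ref{t:fac} and Lemma \ref{l:exp} to their union.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:bayes}]
Put $R_n=\sup_{\bar U}\|\zeta_n\|^2=O_P(1)$. By (\ref{exp}), with probability tending to one,
\[
-Cn\|\Delta\|^2-R_n\le L_n\le-cn\|\Delta\|^2+CR_n\quad\text{on }\bar U .
\]
The integrals of $e^{L_n}$ and of $e^{-cn\|\Delta\|^2}$ over $Q\setminus U$ are exponentially small, the first by Lemma \ref{l:far}. The result follows from (F6) applied to $\|\Delta\|^2$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:rml}]
We work under $P_{\theta_*}$. Choose a closed ball $O$ centered at $\theta_*$ such that Lemma \ref{l:forget} and Theorem \ref{t:loj} hold on the ball $2O$ of twice the radius. Let $\theta_0\in O$, and let $\sigma$ be the first time at which $\theta_n\notin O$. Put $\tilde\theta_n=\theta_{\min\{n,\sigma-1\}}$, which is an adapted sequence. Define $H_n$ for all $n$ by using $\tilde\theta$ in (\ref{rml}). This changes nothing for $n\le\sigma$. Put
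\[
w_n=H_n+\nabla K(\tilde\theta_{n-1}),\qquad\bar n=n+n_0 .
\]
By (\ref{conv}), $\|H_n\|_p\le C$ and $\|\tilde\theta_n-\tilde\theta_{n-1}\|_p\le C\alpha_n$.

\emph{Step 1: the noise.} Fix a small $\epsilon>0$. We show that, with probability tending to one as $n_0\to\infty$, uniformly in $\theta_0\in O$, the series $e_n=\sum_{i>n}\alpha_iw_i$ converge and
\begin{align}\label{noise}
\|e_n\|\le\bar n^{1/2-\gamma+\epsilon}\quad\text{for all }n\ge0 .
\end{align}
Consider the block of indices with $T<\bar\imath\le2T$, where $T=2^jn_0$, and put $N=\lceil\log^2T\rceil$. Let $h_i(\theta)$ be the gradient of $f_{N,N}\circ\mathsf T^i$ along constant sequences. It depends only on $Y_{i-N:i}$. For $i>2N$, (\ref{conv}) and Lemma \ref{l:forget}(i) give
\[
\|H_i-h_i(\tilde\theta_{i-2N})\|_1\le Ce^{-cN}+CN^4T^{-\gamma}.
\]

Let $\bar h_i=E(h_i(\tilde\theta_{i-2N})|Z_t,\,t\le i-2N)$. The corresponding conditional law of $Z_{i-N:i}$ is within $Ce^{-cN}V(Z_{i-2N})$ of the stationary law in total variation. Truncating $\sup_O\|h_i\|$ at a level $u$ and using its second moment, we get
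\[
\|\bar h_i+\nabla K(\tilde\theta_{i-2N})\|_1\le Cue^{-cN}+C/u+Ce^{-cN}.
\]
This is exponentially small in $N$ for $u=e^{cN/2}$. As $\nabla K$ is Lipschitz, it follows that $w_i$ differs from $h_i(\tilde\theta_{i-2N})-\bar h_i$ by at most $CN^4T^{-\gamma}$ in $L^1$.

The latter variables are bounded in $L^2$ and are martingale differences along each residue class modulo $2N$. The indices $i\le2N$ contribute at most $CNT^{-\gamma}$. By Doob's inequality, the largest partial sum of $\alpha_iw_i$ in the block has expected norm at most $CN^4T^{1/2-\gamma}$. Markov's inequality at the level $T^{1/2-\gamma+\epsilon/2}$, summed over $j$, gives (\ref{noise}).

\emph{Step 2: the length of the path.} We use \L ojasiewicz's argument with errors, in the spirit of \cite{t15}. Since $\gamma>3/4$, we can choose $\epsilon$ and $\beta$ with $1-\gamma<\beta<3\gamma-2-2\epsilon$. Assume (\ref{noise}), let $n_0$ be large, and put
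\[
u_n=\theta_n+e_n,\qquad F_n=K(u_n)+\bar n^{-\beta},\qquad d_n=\|\nabla K(u_{n-1})\|+\bar n^{-(\beta+1-\gamma)/2}.
\]
For $n\le\sigma$, the points $u_{n-1},u_n$ lie in $2O$, and
\[
u_n=u_{n-1}-\alpha_n\big(\nabla K(u_{n-1})+O(\|e_{n-1}\|)\big).
\]
The upper bound on $\beta$ gives $\|e_{n-1}\|^2=o(\bar n^{-(\beta+1-\gamma)})$. Taylor's formula and Theorem \ref{t:loj} therefore imply
\[
F_{n-1}-F_n\ge c\alpha_nd_n^2,\qquad\|u_n-u_{n-1}\|\le C\alpha_nd_n,\qquad d_n\ge cF_{n-1}^{\omega'},
\]
where $\omega'=\max\{\omega,(\beta+1-\gamma)/(2\beta)\}\in(1/2,1)$. Hence
\begin{align}\label{len}
\|u_n-u_{n-1}\|\le C\big(F_{n-1}^{1-\omega'}-F_n^{1-\omega'}\big),\qquad F_n^{1-2\omega'}-F_{n-1}^{1-2\omega'}\ge c\alpha_n .
\end{align}

By the first inequality, the path of $u_n$ up to time $\sigma$ has length at most $CF_0^{1-\omega'}$. This tends to zero as $\theta_0\to\theta_*$ and $n_0\to\infty$. Thus $\sigma=\infty$, and $u_n$ converges to some $\theta_\infty$. The second inequality gives $F_n=O(n^{-(1-\gamma)/(2\omega'-1)})$. So $K(\theta_\infty)=0$, that is, $\theta_\infty\in\Theta_0$. Finally, $\|\theta_n-\theta_\infty\|\le CF_n^{1-\omega'}+\|e_n\|$ decays polynomially.
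\end{proof}

\section{Proof of Corollaries}\label{s:cor}

\begin{proof}[\rm\bf Proof of Corollaries \ref{c:ms} and \ref{c:ss}]
For the model (\ref{ssm}), fix $\theta$ and let $w=D_\theta^{-1}(x)(y-C_\theta(x))$. Assumption \ref{b1} and Cauchy's inequalities show that $\log r_\eta$ is holomorphic on a ball independent of $z,z'$, and that
\[
|\log r_\eta-\log r_\theta|\le C\|\eta-\theta\|\,(1+\|x\|^2+\|x'\|^2+\|w'\|^2).
\]
Take
\[
W=u_2(1+\|x\|^2+\|x'\|^2+\|w'\|^2),\qquad V=\exp(u_1\|x\|^2+u_2\|w\|^2).
\]
For any $u_1,u_2>0$, Assumptions \ref{a1} and \ref{a3} hold if $\delta$ is small.

Given $X_0=x$, we have $\|X_1\|^2\le\rho_1\|x\|^2+C(1+\|\varepsilon_1\|^2)$ for some $\rho_1<1$. Choose $u_1$ small, and then $u_2$ so small that $u_3=u_2+(u_1+u_2)\rho_1<u_1$. The integral in Assumption \ref{a2} is then at most $Ce^{u_3\|x\|^2}\le V(z)/2+C'$. This proves Corollary \ref{c:ss}.

For the switching model, the same computation applies with $W=u_2(1+y^2+y'^2)$ and $V=e^{u_1y^2}$. Split the last of the $M_0$ regimes into $M-M_0+1$ identical copies which are entered with equal probabilities. This identifies $Q_{M_0}$ with an admissible subset of the parameter space with $M$ regimes, without changing the likelihood. Corollary \ref{c:ms} follows from the joint convergence in Theorem \ref{t:lr}.
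\end{proof}

\begin{proof}[\rm\bf Proof of Corollary \ref{c:sv}]
The assumptions are verified as above, with $w=y\exp(-(h+\sum_ix^i)/2)$. Put
\[
\bar b=\sum_ip_ib_i,\qquad v=\sum_ip_i(b_i-\bar b)^2,\qquad\phi=(h-h_*,\ \sigma-\sigma_*,\ \bar b-b_*,\ v).
\]
On $Q$, we have $v\asymp\sum_i(b_i-\bar b)^2$. The log-volatility is Gaussian, with mean $h$ and covariances
\[
\Gamma_j=\sigma\sum_ip_ib_i^j=\sigma\Big(\bar b^j+\tbinom j2\bar b^{j-2}v\Big)+O(v^{3/2}).
\]
For $j\le2$ there is no remainder, and for $j\le1$ the term in $v$ is absent.

Each $\ell_m$ is a smooth function of $h,\Gamma_0,\dots,\Gamma_m$. Hence $\ell_m=\phi^T\dot\ell_m+O(\|\phi\|^{3/2})$ for a random vector $\dot\ell_m$ which does not depend on the $p_i$. This is a statement about derivatives of order at most two at the points of $\Theta_0$. By (\ref{semi}) and Taylor's formula, it passes to the limit:
\[
\ell=\phi^T\dot\ell+O(\|\phi\|^{3/2})\ \text{ in every }L^p,\qquad K=\tfrac12E(\phi^T\dot\ell)^2+o(\|\phi\|^2).
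\]

The numbers $h,\Gamma_0,\Gamma_1,\Gamma_2$, and hence $\phi$, are smooth functions of finitely many values of the characteristic function of $(\log Y_t^2)_{1\le t\le3}$ near the origin. Pinsker's inequality and Theorem \ref{t:fac}(iii) thus give $\|\phi\|^2\le CK_3\le CK$ near $Q\cap\Theta_0$. As $\phi$ fills a half-neighborhood of zero, the four components of $\dot\ell$ are linearly independent.

Consequently, ${\cal S}(Q)$ is a unit hemisphere in a four-dimensional space, and ${\cal S}(Q')$ is its equator. The difference of the two limits in Theorem \ref{t:lr} is the squared positive part of a standard Gaussian variable. Finally, $\|\Delta\|\asymp\|\phi\|$ and $\int_Qe^{-t\|\phi\|^2}{\rm d}\theta\asymp t^{-3/2-(k-1)/4}$.
\end{proof}

\section*{Appendix 1}

The following classical results are used above.

(F1) \emph{Noether property} \cite[Chapter 5]{grr}. An increasing sequence of coherent ideal sheaves on an open subset of $\mathbb C^d$ is stationary on each compact set. Consequently, any family of holomorphic functions on such an open set has a finite subfamily which generates the germs of all its members at every point of a given compact set.

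(F2) \emph{Malgrange's theorem} \cite[Chapter VI, Theorem 1.1]{mal}. Finitely many real-analytic functions on an open set $O\subseteq\mathbb R^d$ generate a closed ideal of $C^\infty(O)$.

(F3) \emph{Resolution of singularities} \cite[Theorem 4.4]{bm}. Let $F\ge0$ be real-analytic and not identically zero near a point. Then a neighborhood of the point is covered by finitely many sets $g([-1,1]^d)$, where $g$ is analytic near the cube and $F(g(u))=u^{2k}b(u)$. Here $k$ is a multi-index and $b$ is analytic and positive.

(F4) \emph{\L ojasiewicz's distance inequality} \cite[Section 6]{bm}. If $F$ is real-analytic, then $|F|\ge c\,{\rm dist}(\cdot,F^{-1}(0))^\kappa$ near each zero of $F$, for some $c,\kappa>0$.

(F5) \emph{Curve selection} \cite{loj}. Each point in the closure of a semianalytic set is the limit at $0$ of a continuous map from $(0,1]$ into the set.

(F6) \emph{Laplace integrals} \cite{w}, \cite{lin}. Let $Q$ be admissible and equal to the closure of its interior. Let $F\ge0$ be real-analytic near $Q$, with a zero set which meets $Q$ and has empty interior. Then $\int_Qe^{-tF}{\rm d}\theta\sim ct^{-\lambda}(\log t)^{\mathfrak m-1}$ as $t\to\infty$, where $c>0$, $\lambda$ is a positive rational number and $\mathfrak m\in\{1,\dots,d\}$.

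\section*{Appendix 2}

\emph{The rate need not be analytic at a true parameter.} This is known for Gaussian mixtures \cite{w}. Let $Y_n=\theta X_n+\varepsilon_n$, where the $X_n$ are independent uniform signs and the $\varepsilon_n$ are standard Gaussian. This is a special case of the model in Section \ref{s:ms}. If the true value is $\theta=0$, then
\[
K(\theta)=\theta^2/2-E\log\cosh(\theta\varepsilon_0).
\]
The expectation multiplies the Taylor coefficient of order $2j$ of $\log\cosh$ by $(2j-1)!!$. Since $\log\cosh$ has a finite radius of convergence, the Taylor series of $K$ at zero diverges.

\emph{The \L ojasiewicz inequality can fail under misspecification.} The construction borrows the condensation mechanism of Kingman's mutation model \cite{king}. Let ${\cal X}=\{0,1,2,\dots\}$, ${\cal Y}=\{0,1\}$ and $\Theta=(0,1/2)$. Put $\pi_x=4^{-x}x^{-2}$ for $x\ge1$, and give the remaining mass to $\pi_0$. At each step, the hidden chain stays where it is with probability $1/2$, and is otherwise redrawn from $\pi$. State $x$ emits the symbol $1$ with probability $q_x$, where $q_0=\theta$ and $q_x=1/2-4^{-x}$ for $x\ge1$. Assumptions \ref{a1} -- \ref{a3} hold with $V=1+x$ and $W=\log(3/2)$.

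Let the data be $Y_n\equiv1$. Decomposing the hidden path at the redrawing times shows that the likelihood is twice the renewal sequence with weights $2^{-j}\sum_x\pi_xq_x^j$, $j\ge1$. The log-likelihood rate is therefore $l(\theta)=\log(1/4+F(\theta)/2)$, where
\[
F(\theta)=\inf\Big\{u>0:\ \sum_{x\ge0}\frac{\pi_xq_x}{1/2+u-q_x}\le1\Big\}.
\]
Since $\sum_{x\ge1}x^{-2}q_x<1$, the sum at $u=0$ equals one for a unique $\theta_c\in(0,1/2)$. For $\theta\le\theta_c$, we have $F=0$. For $\theta>\theta_c$, the function $F$ is positive, smooth and increasing, and
\[
\frac{\pi_0\theta}{1/2+F-\theta}-\frac{\pi_0\theta_c}{1/2-\theta_c}=\sum_{x\ge1}\frac{q_x}{x^2}\,\frac F{F+4^{-x}}\ge\frac c{\log(1/F)} .
\]
Hence $0<l(\theta)-l(\theta_c)\le Ce^{-c/(\theta-\theta_c)}$ just above $\theta_c$. An inequality $|l'|\ge c|l-l(\theta_c)|^\omega$ with $\omega<1$ would give $l(\theta)-l(\theta_c)\ge c(\theta-\theta_c)^{1/(1-\omega)}$ on integration, which is impossible.

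\begin{thebibliography}{99}
\bibitem{brr} P. J. Bickel, Y. Ritov, and T. Ryd\'en, ``Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models,'' \emph{Ann. Statist.}, vol. 26, 1998.
\bibitem{bm} E. Bierstone and P. D. Milman, ``Semianalytic and subanalytic sets,'' \emph{Publ. Math. IH\'ES}, vol. 67, 1988.
\bibitem{cfk} Y. Chen, C.-D. Fuh, and C.-L. M. Kao, ``Determine the number of states in hidden Markov models via marginal likelihood,'' arXiv:2405.12343.
\bibitem{dg} D. Dacunha-Castelle and E. Gassiat, ``Testing the order of a model using locally conic parametrization: population mixtures and stationary ARMA processes,'' \emph{Ann. Statist.}, vol. 27, 1999.
\bibitem{dfmp} R. Douc, G. Fort, E. Moulines, and P. Priouret, ``Forgetting the initial distribution for hidden Markov models,'' \emph{Stochastic Process. Appl.}, vol. 119, 2009.
\bibitem{dmov} R. Douc, E. Moulines, J. Olsson, and R. van Handel, ``Consistency of the maximum likelihood estimator for general hidden Markov models,'' \emph{Ann. Statist.}, vol. 39, 2011.
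\bibitem{dmr} R. Douc, E. Moulines, and T. Ryd\'en, ``Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime,'' \emph{Ann. Statist.}, vol. 32, 2004.
\bibitem{gk} E. Gassiat and C. Keribin, ``The likelihood ratio test for the number of components in a mixture with Markov regime,'' \emph{ESAIM Probab. Stat.}, vol. 4, 2000.
\bibitem{gr} E. Gassiat and J. Rousseau, ``About the posterior distribution in hidden Markov models with unknown number of states,'' \emph{Bernoulli}, vol. 20, 2014.
\bibitem{grr} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves}. Springer, 1984.
\bibitem{hm} G. Han and B. Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{h} B. E. Hansen, ``The likelihood ratio test under nonstandard conditions: testing the Markov switching model of GNP,'' \emph{J. Appl. Econometrics}, vol. 7, 1992.
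\bibitem{ks} H. Kasahara and K. Shimotsu, ``Testing the number of regimes in Markov regime switching models,'' arXiv:1801.06862.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.
\bibitem{king} J. F. C. Kingman, ``A simple model for the balance between selection and mutation,'' \emph{J. Appl. Probab.}, vol. 15, 1978.
\bibitem{kv} M. L. Kleptsyna and A. Yu. Veretennikov, ``On discrete time ergodic filters with wrong initial data,'' \emph{Probab. Theory Related Fields}, vol. 141, 2008.
\bibitem{lin} S. Lin, ``Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals,'' \emph{J. Algebr. Stat.}, vol. 8, 2017.
\bibitem{ls} X. Liu and Y. Shao, ``Asymptotics for likelihood ratio tests under loss of identifiability,'' \emph{Ann. Statist.}, vol. 31, 2003.
\bibitem{loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}. IH\'ES lecture notes, 1965.
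\bibitem{mal} B. Malgrange, \emph{Ideals of Differentiable Functions}. Oxford University Press, 1966.
\bibitem{mt} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press, 2009.
\bibitem{plrh} T. Pham, D. Le, A. Rinaldo, and N. Ho, ``The statistical geometry of latent recovery in hidden Markov models,'' arXiv:2611.00680.
\bibitem{qz} Z. Qu and F. Zhuo, ``Likelihood ratio-based tests for Markov regime switching,'' \emph{Rev. Econ. Stud.}, vol. 88, 2021.
\bibitem{t10} V. B. Tadi\'c, ``Analyticity, convergence, and convergence rate of recursive maximum-likelihood estimation in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{t15} V. B. Tadi\'c, ``Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema,'' \emph{Stochastic Process. Appl.}, vol. 125, 2015.
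\bibitem{td} V. Z. B. Tadi\'c and A. Doucet, ``Analyticity of entropy rates of continuous-state hidden Markov models,'' arXiv:1806.09589.
\bibitem{td2} V. Z. B. Tadi\'c and A. Doucet, ``Asymptotic properties of recursive maximum likelihood estimation in non-linear state-space models,'' arXiv:1806.09571.
\bibitem{w} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.
\end{thebibliography}

\end{document}
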